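\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Xm}{X_{\min}}
\newcommand{\Km}{K_{\min}}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\operatorname{vol}}

\title{On $(-1)$-spheres in algebraic surfaces with $p_g>0$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that in a simply connected algebraic surface with
$p_g>0$, the only classes represented by smooth spheres of
self-intersection $-1$ are the $(-1)$-curves and their negatives. A sphere
and its mirror image in the $(-1)$-curves give two effective divisors on the
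minimal model, and the theorem follows on intersecting their sum with the
canonical class. No classification of Seiberg--Witten basic classes is
needed.
\end{abstract}

\section{Introduction.}

Blowing up a point of a complex surface changes the underlying manifold by a
connected sum with $\bar\PP^2$, and one would like to know how much the
manifold remembers of this. Let $X$ be a smooth complex projective surface
with $p_g>0$ and canonical class $K$. Let $\pi\colon X\to\Xm$ be the map to
its minimal model, a composition of $m\ge0$ blow-ups. The total transforms
$E_1,\dots,E_m$ of the exceptional curves will be called the
\emph{$(-1)$-curves} of $X$. We identify homology with cohomology, and
classes on $\Xm$ with their pullbacks. Then $E_i\cdot E_j=-\delta_{ij}$, and
\begin{equation}\label{decomp}
 H^2(X,\Z)=H^2(\Xm,\Z)\oplus^\perp\bigoplus\Z E_i,
 \qquad K=\Km+\sum E_i .
\end{equation}

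By a \emph{$(-1)$-sphere} we mean a smoothly embedded $2$-sphere of
self-intersection $-1$. Each $E_i$ is the class of one: move the $i$-th
exceptional curve off the finitely many points over which later blow-ups
take place, and lift it to $X$. Friedman and Morgan \cite{FM:conj}
conjectured that up to sign there are no other such classes, even if one
only assumes that the Kodaira dimension is nonnegative.

Using Donaldson polynomials, Brussee proved the following dichotomy for
simply connected surfaces with $p_g>0$ \cite[th.~1.3]{Br1}. A $(-1)$-sphere
can be oriented so that its class $e$ is a $(-1)$-curve if $K\cdot e<0$, and
lies in the closed effective cone $\overline{\mathrm{NE}}(\Xm)$ if
$K\cdot e>0$.

The conjecture itself was settled with the Seiberg--Witten invariants,
following Witten, Kronheimer and Mrowka, in papers of Friedman and Morgan
\cite{FM:SW} and Brussee \cite{Br2}. Both papers first list the possible
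basic classes. On the minimal model this takes the Hodge index theorem, and
the answer depends on the Kodaira dimension. The list is then carried through
the blow-ups, and the $(-1)$-curves are recovered from it. This method also
gives the invariance of $\pm\Km$, and extends to $p_g=0$. There is a
symplectic version as well \cite{Li}, which rests on Taubes' construction of
pseudoholomorphic curves \cite{T:Gr}.

In this paper we reach the $(-1)$-curves without making the list.

\begin{theorem}\label{main}
Let $X$ be a simply connected algebraic surface with $p_g>0$, and let $e$ be
the class of a $(-1)$-sphere in $X$. Then $e=\pm E_i$ for some $i$.
\end{theorem}

\begin{corollary}
The sphere has an orientation for which $K\cdot e=-1$ and $e$ is represented
by a $(-1)$-curve. Thus the dichotomy of \cite[th.~1.3]{Br1} holds, and
always with its first alternative.
\end{corollary}

The proof uses one fact about a $(-1)$-sphere, namely that $-(K\cdot e)e$ is
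effective. We apply this to $e$ and to its mirror image in the
$(-1)$-curves, add the two divisors on $\Xm$, and intersect with $\Km$. We
need neither the Hodge index theorem nor a division by Kodaira dimension,
and neither a blow-up formula nor the Kazdan--Warner existence theorem. From
gauge theory we quote only the existence of the mod~$2$ invariant of a smooth
$4$-manifold and the form its equations take in a K\"ahler metric. The facts
we need about their solutions are proved in section~\ref{kahler}.

The statement of theorem~\ref{main} is not new, and neither are the
ingredients of sections~\ref{invariant} and~\ref{kahler}. The reflection in
a $(-1)$-sphere was used by Friedman and Morgan \cite{FM:diff} and by
Kotschick \cite{Ko}, and is basic to \cite{Br1}. The K\"ahler calculation is
Witten's \cite{W}, with Taubes' perturbation \cite{T:sympl}. The closest
earlier argument is \cite[\S1]{Br2}. There $K$ is reflected in $e$ and
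located in the list, and in a last step $e$ is compared with its reflection
in one $(-1)$-curve. Our contribution is the argument of
section~\ref{proof}: if this comparison is made first, and with all the
$(-1)$-curves at once, the list becomes unnecessary.

\section{The mod $2$ invariant.}\label{invariant}

In this section $X$ is any closed, oriented, simply connected smooth
$4$-manifold with $b_+\ge2$. A $\mathrm{Spin}^c$ structure on $X$ is
determined by its Chern class $c$, which can be any characteristic class.
Given a metric and a real self-dual $2$-form $\eta$, the Seiberg--Witten
equations for a unitary connection $B$ on the determinant line and a
positive spinor $\psi$ are
\[
 D_B\psi=0,\qquad
 F_B^+=\psi\otimes\psi^*-\tfrac12|\psi|^2\,\mathrm{id}+i\eta .
\]
We only consider classes with $c^2=2\chi(X)+3\sigma(X)$, so that the moduli
space has expected dimension zero. Call a solution \emph{nondegenerate} if
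$\psi\not\equiv0$ and every solution of the linearised equations is tangent
to the gauge orbit. As the index is zero, the equations are then transverse
at this solution. The following is the basic existence theorem for the
invariant \cite{W}, \cite[ch.~6]{M}.

\begin{theorem}\label{sw}
To each such class $c$ is attached a number $n(c)\in\Z/2$ with these
properties.
\begin{enumerate}
\item[(a)] If $f$ is an orientation preserving diffeomorphism of $X$, then
$n(f^*c)=n(c)$.
\item[(b)] If for some metric and some $\eta$ all solutions are
nondegenerate, then they form finitely many gauge orbits, and $n(c)$ is the
number of orbits mod~$2$. In particular, if $n(c)=1$ there is a solution for
every metric and every $\eta$.
\end{enumerate}
\end{theorem}

A $(-1)$-sphere supplies a diffeomorphism to which (a) can be applied.

\begin{lemma}\label{reflection}
If $e$ is the class of a $(-1)$-sphere, the reflection
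$R_e(x)=x+2(x\cdot e)e$ of $H^2(X,\Z)$ is induced by an orientation
preserving diffeomorphism.
\end{lemma}

\begin{proof}
A tubular neighbourhood $T$ of the sphere is a disc bundle with Euler number
$-1$, so we may identify it with the unit ball of $\C^2$ blown up at the
origin. Complex conjugation preserves the orientation of $T$ and reverses
that of the sphere. It lies in the connected group $\mathrm{SO}(4)$, so it
can be modified on the shell $\frac12\le|z|\le1$ to be the identity near
$\partial T$. Extend it by the identity to $X$. Since $\partial T=S^3$, we
have $H_2(X)=\Z e\oplus^\perp H_2(X\setminus T)$, and our map acts as $-1$ on
the first summand and as $+1$ on the second.
\end{proof}

\section{Effectivity of the basic classes.}\label{kahler}

From now on $X$ is a simply connected algebraic surface with $p_g>0$. Then
$b_+=2p_g+1\ge3$ and $K^2=2\chi(X)+3\sigma(X)$. A class is \emph{effective}
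if it is represented by a sum of algebraic curves, the empty sum being
allowed. A nonempty sum of curves has positive area in a K\"ahler metric, so
it is never homologous to zero.

\begin{proposition}\label{effective}
{\rm(a)} If $L\in H^2(X,\Z)$ satisfies $(2L-K)^2=K^2$ and $n(2L-K)=1$, then
$L$ is effective. {\rm(b)} $n(-K)=1$.
\end{proposition}

\begin{proof}
Fix a K\"ahler form $\omega$, write $\Lambda$ for contraction with $\omega$,
and regard $L$ as a smooth hermitian line bundle. For the class $c=2L-K$, a
positive spinor is a pair $(\alpha,\beta)\in\Omega^0(L)\oplus\Omega^{0,2}(L)$.
The connection $B$ is induced by a unitary connection $A$ on $L$ and the
Levi-Civita connection $B_0$ on $K^{-1}$. Take $i\eta=F_{B_0}^+-it\omega$,
where $t$ is a constant with $t\vol(X)>2\pi L\cdot[\omega]$. After rescaling
the spinor by a constant, the equations read \cite[\S7.1]{M}
\begin{align}
 \db_A\alpha+\db_A^*\beta&=0, \label{e1}\\
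 F_A^{0,2}&=\bar\alpha\beta, \label{e2}\\
 i\Lambda F_A&=t-|\alpha|^2+|\beta|^2. \label{e3}
\end{align}

(a) By theorem~\ref{sw} there is a solution. The left side of (\ref{e3}) has
integral $2\pi L\cdot[\omega]$, so $\alpha\not\equiv0$ by the choice of $t$.
Applying $\db_A$ to (\ref{e1}) and using (\ref{e2}) gives
$|\alpha|^2\beta+\db_A\db_A^*\beta=0$. Pair this with $\beta$ in $L^2$ to get
\[
 \|\bar\alpha\beta\|^2+\|\db_A^*\beta\|^2=0 .
\]
Hence $F_A^{0,2}=0$ and $\db_A\alpha=0$. So $\db_A$ is a holomorphic
structure on $L$, and $\alpha$ is a nonzero holomorphic section. Its divisor
represents $L$.

(b) Take $L$ trivial and $t=1$. Then $(A,\alpha,\beta)=(d,1,0)$ is a
solution. By theorem~\ref{sw} it suffices to show that it is unique up to
gauge and nondegenerate. For both we use the following identity. If $u$ is a
real function and $a$ an imaginary $1$-form with $\db u+a^{0,1}=0$, then
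$a=\partial u-\db u$, and so
\begin{equation}\label{laplace}
 i\Lambda\,da=-2i\Lambda\,\partial\db u=d^*du .
\end{equation}

Let $(d+a,\alpha,\beta)$ be any solution. By the calculation in (a),
$\alpha$ is holomorphic and nonzero, and $\bar\alpha\beta=0$. The divisor of
$\alpha$ is homologous to zero, hence empty, and therefore $\beta=0$. After a
gauge transformation $\alpha=\exp u$ with $u$ real. Now (\ref{e1}) says that
$\db u+a^{0,1}=0$, so (\ref{e3}) becomes $d^*du=1-\exp2u$. Multiplying by $u$
and integrating,
\[
 \|du\|^2+\int_X u\,(\exp2u-1)=0 .
\]
The integrand is positive wherever $u\ne0$. Thus $u=0$ and $a=0$, which
proves uniqueness.

The linearised equations at $(d,1,0)$, for a tangent vector
$(a,\varphi,\gamma)$, are
\[
 \db\varphi+a^{0,1}+\db^*\gamma=0,\qquad
 \db a^{0,1}=\gamma,\qquad
 i\Lambda\,da=-2\operatorname{Re}\varphi .
\]
The first two give $\gamma+\db\db^*\gamma=0$, so $\gamma=0$. The tangents to
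the gauge orbit are the vectors $(-i\,dv,iv,0)$ with $v$ real, and after
subtracting one of them we may assume that $\varphi$ is real. Then
(\ref{laplace}) turns the third equation into $d^*d\varphi+2\varphi=0$. Thus
$\varphi=0$ and $a=0$, which proves nondegeneracy.
\end{proof}

\begin{corollary}\label{key}
If $e$ is the class of a $(-1)$-sphere in $X$, then $-(K\cdot e)e$ is
effective.
\end{corollary}

\begin{proof}
By lemma~\ref{reflection}, $n(R_e(-K))=n(-K)=1$. But $R_e(-K)=2L-K$ for
$L=-(K\cdot e)e$.
\end{proof}

\section{Proof of theorem~\ref{main}.}\label{proof}

Recall that $\Km\cdot C\ge0$ for every irreducible curve $C$ on $\Xm$.
Indeed $\Km$ is effective because $p_g>0$, so $\Km\cdot C<0$ would force
$C^2<0$. By adjunction $C$ would then be a smooth rational curve with
$C^2=-1$, contrary to minimality.

\begin{proof}[Proof of the theorem]
Using (\ref{decomp}), write
\[
 e=e_0+\sum a_iE_i,\qquad k=\Km\cdot e_0,\qquad s=\sum a_i ,
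\]
with $e_0\in H^2(\Xm,\Z)$. By lemma~\ref{reflection} the product
$\rho=R_{E_1}\cdots R_{E_m}$ is induced by an orientation preserving
diffeomorphism. So the mirror image
\[
 e'=\rho(e)=e_0-\sum a_iE_i
\]
is also the class of a $(-1)$-sphere. We have $K\cdot e=k-s$ and
$K\cdot e'=k+s$. Apply corollary~\ref{key} to $e$ and to $e'$, and push the
two divisors forward by $\pi$. We find that
\[
 D=(s-k)\,e_0\qquad\text{and}\qquad D'=-(s+k)\,e_0
\]
are effective on $\Xm$. Therefore
\[
 0\le\Km\cdot(D+D')=-2k^2 ,
\]
and $k=0$. The effective classes $D$ and $D'$ now add up to zero, so
$se_0=D=0$. But $s=-K\cdot e\equiv e^2\pmod 2$ is odd, and $H^2(X,\Z)$ has no
torsion. Hence $e_0=0$. Finally $e^2=-1$ gives $\sum a_i^2=1$, that is,
$e=\pm E_i$ for some $i$.
\end{proof}

The theorem is now proved. If we allow ourselves two more quoted results,
the same lines handle any negative definite connected summand. This recovers
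the result of \cite[\S3]{FM:SW} for our surfaces, which contains the more
technical statement \cite[th.~4.1]{Br1}.

\begin{corollary}
If $X$ is oriented diffeomorphic to $X'\#N$ with $N$ negative definite, then
$H_2(N,\Z)$ is generated by $(-1)$-curves.
\end{corollary}

\begin{proof}
The manifold $N$ is simply connected, so by Donaldson's theorem \cite{D}
$H_2(N,\Z)$ has a basis of classes of square $-1$. Let $e$ be one of them.
The generalised blow-up formula \cite[\S4]{Ba} says that for a characteristic
class $c$ of nonnegative expected dimension, the Seiberg--Witten invariant of
$(X,c)$ is up to sign that of $(X',c|_{X'})$. Since $R_e$ does not change
$c|_{X'}$, it preserves $n$. So does $R_{e'}=\rho R_e\rho^{-1}$. These are the
only properties of $e$ and $e'$ used in corollary~\ref{key} and in the proof
above, so $e=\pm E_i$.
\end{proof}

\section{Examples.}

We end with two examples, which show the part played by the second sphere
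and by the smooth structure.

\begin{example}
Let $\Xm$ be elliptic with fibre $F$, and let $X$ be its blow-up at one
point, with exceptional curve $E$. The class $e=F+E$ has $e^2=K\cdot e=-1$
and is effective, so it satisfies the conclusion of corollary~\ref{key}. It
is excluded by its mirror image $e'=F-E$, since $-(K\cdot e')e'=E-F$ pushes
forward to $-F$.
\end{example}

\begin{example}
A smooth quintic in $\PP^3$ is minimal and has $p_g=4$, so it contains no
$(-1)$-sphere. By Freedman's theorem \cite{Fr} it is homeomorphic to
$9\PP^2\#44\bar\PP^2$, and so it does contain locally flat spheres of
self-intersection $-1$. Any proof of theorem~\ref{main} must therefore use
something that distinguishes smooth structures. In ours this is
theorem~\ref{sw}.
\end{example}

\end{document}
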